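\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\ph}{\varphi}

\title[Spins, trees and localization]{Spins, trees and localization of height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model of Lis in which a $q$-state Potts model on the square lattice and a $q'$-state Potts model on its dual, with edge weights $b$ and $a$, are conditioned to have non-crossing interfaces. For $(q,q')\neq(2,2)$ we prove that its height function is localized, with exponential tails, whenever $a+b\geq1$. In particular it does not delocalize on the self-dual line $q=q'\geq 3$, $a=b>1/2$, which had been proposed as the natural place to look. For all other $a,b\in(0,1]$ we show that the variance in a box of size $n$ is $O(\sqrt{\log n})$.

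The proof lifts the spins to a tree and combines reflection positivity with a dichotomy for crossing probabilities. It uses no exact solution.
\end{abstract}

\maketitle

\section*{Introduction}

At a point of phase transition it is usually hard to tell whether a planar height function is flat or rough, unless the model is exactly solvable. In this article we answer this question for a large part of a family of models introduced by Lis~\cite{Lis}. The family has parameters $(q,q',a,b)\in\{1,2,\ldots\}^2\times(0,1]^2$, and it couples
\begin{itemize}
\item Potts spins $\sigma$ on the vertices and $\sigma'$ on the faces, whose interfaces do not cross,
\item percolation configurations $\omega$ and $\omega'$ on the primal and dual edges,
\item a height function, whose restriction to the faces of a box of size $n$ we call $h'_n$.
\end{itemize}
The height function is \emph{localized} if the variance of $h'_n$ stays bounded as $n\to\infty$.

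Lis proved localization on the random cluster line $a+b=1$, except at $q=q'=2$, $a=b=1/2$, using the discontinuity of the phase transition~\cite{DGHMT,RS}. He also proved it when $a<(\sqrt{q'}+1)^{-1}$ or $b<(\sqrt q+1)^{-1}$. He asked for which parameters the height function delocalizes, and suggested the self-dual line $q=q'$, $a=b>1/2$. On this line he showed that delocalization follows if $\omega$ does not percolate.

The later progress that we know of concerns $q=q'=2$. For $a=b$ this is the six-vertex model, which is localized for $a<1/2$~\cite{GP} and delocalized for $1/2\le a\le1$~\cite{CPST,Lis21,DKMO,GL}. For $a^2+b^2<1$ it is a ferromagnetic Ashkin--Teller model, whose phase diagram was established in~\cite{ADG}.

We treat the other values of $q$ and $q'$. For $(q,q')\neq(2,2)$ we prove that
\begin{itemize}
\item if $a+b\geq1$, then $h'_n$ is localized and has exponential tails, uniformly in $n$ (Theorem~\ref{thm:main}),
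\item for all $a,b\in(0,1]$, the variance of $h'_n$ is at most $C\sqrt{\log n}$, so logarithmic delocalization never occurs (Theorem~\ref{thm:all}),
\item if $q=q'\geq3$ and $a=b>1/2$, then $\omega$ percolates with positive probability in every limit of torus measures (Corollary~\ref{cor:torus}).
\end{itemize}
Hence on the line suggested by Lis the height function delocalizes only for $q=2$, and the hypothesis of his conditional theorem fails for every $q\geq3$. The case $a=b=1$ says that uniform graph homomorphisms from the square lattice to a regular tree of degree at least three are localized. This model was studied on the macroscopic scale in~\cite{MT,LT}.

We expect that the height function delocalizes if and only if $q=q'=2$ and $a=b\geq1/2$. We fall short of this in two places. For $a+b<1$ we obtain only the bound $C\sqrt{\log n}$, and we prove nothing new for $q=q'=2$, $a\neq b$.

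The idea is that the spins lift to a map into a tree. If $(q,q')\ne(2,2)$, then nested interfaces move this map away from its boundary value at positive speed. A model with interfaces on all scales would therefore reach distance of order $\log n$. Reflection positivity allows only $\sqrt{\log n}$. It remains to prove that the only alternative to interfaces on all scales is exponential decay.

Several ingredients come from elsewhere. Monotonicity of tree-valued homomorphisms was observed by Lammers and Tassy~\cite{LT}. Our infrared bound uses the spectral representation in axial and diagonal directions, as in~\cite{Sok,ADC}. Spectral methods were recently applied to integer-valued height functions in~\cite{DKLM,OAI}. Testing a diffusive bound against an embedding of a tree comes from metric geometry~\cite{Bou,NPSS}. The dichotomy follows the scheme of Duminil-Copin and Tassion~\cite{DT} (see also~\cite{DST,Lam}), and uses the crossing theorem of K\"ohler-Schindler and Tassion~\cite{KST}. The scheme of~\cite{DT} relies on maximal boundary conditions, which do not exist here. We replace them by gluing two explored domains together.

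The plan of the article is the following:
\begin{itemize}
\item In Sect.~\ref{sec:model} we recall the model and lift it to a tree.
\item In Sect.~\ref{sec:fkg} we prove positive association and a crossing estimate.
\item In Sect.~\ref{sec:rp} we obtain the bound $\sqrt{\log n}$.
\item In Sect.~\ref{sec:flat} we construct flat circuits when exponential decay fails.
\item In Sect.~\ref{sec:dob} we show that an interface is cheap to confine.
\item In Sect.~\ref{sec:square} we state and prove the main results.
\end{itemize}

\section{The model}\label{sec:model}

A \emph{site} is a vertex of $\Z^2$ (primal type) or the centre of a face (dual type). A \emph{quad} consists of the endpoints $v_1,v_2$ of an edge $e$ and the endpoints $u_1,u_2$ of its dual $e^*$. We identify it with $e$, with $e^*$, and with the closed square spanned by its four sites. Its \emph{sides} are the pairs $\{v_i,u_j\}$, and its \emph{diagonals} are $\{v_1,v_2\}$ and $\{u_1,u_2\}$. The sides form the \emph{quad graph}.

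We write $\Lambda_n$ for $[-n,n]^2$ and for the set of its edges. In the proofs, boxes are centred at a site of whichever type is convenient, and lengths such as $n/4$ are rounded to admissible values. Constants $c,C>0$ may depend on the parameters of the model.

\subsection{Spins, height function and percolation}
We recall the definitions of~\cite{Lis}. Let $Q=-Q$ and $Q'=-Q'$ be subsets of $\mathbb C$ of sizes $q$ and $q'$. Assign spins $\sigma\in Q$ to the vertices of $\Lambda_n$, and $\sigma'\in Q'$ to its faces, including the external face $u_\infty$. In each quad we require $\sigma(v_1)=\sigma(v_2)$ or $\sigma'(u_1)=\sigma'(u_2)$. The measure $\mathbf P_{\Lambda_n}$ is proportional to
\begin{equation}\label{eq:weight}
\prod_{\text{quads}}a^{\mathbf 1\{\sigma'(u_1)\neq\sigma'(u_2)\}}\,b^{\mathbf 1\{\sigma(v_1)\neq\sigma(v_2)\}}.
\end{equation}
The height function satisfies $H(u)-H(v)=\sigma(v)\sigma'(u)$ along sides, and $H(u_\infty)=0$. Its restriction to the faces is $h'_n$. It vanishes if $q=1$ or $q'=1$, so from now on $q,q'\geq2$.

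Given the spins, $(\omega,\omega')$ is sampled independently in each quad. If $\sigma'(u_1)\neq\sigma'(u_2)$, then $e\in\omega$ and $e^*\notin\omega'$. If $\sigma(v_1)\ne\sigma(v_2)$, then $e\notin\omega$ and $e^*\in\omega'$. Otherwise $e\in\omega$ with probability $1-b$ and $e^*\in\omega'$ with probability $1-a$. These two events are disjoint if $a+b\geq1$, and at least one of them occurs if $a+b\leq1$.

Exchanging the primal and dual lattices exchanges $(q,a)$ with $(q',b)$. We use this symmetry freely.

\subsection{The lift to a tree}
Let $T$ be the universal cover of the complete bipartite graph on $Q\sqcup Q'$, and let $d$ be its distance. Vertices above $Q$ are \emph{primal} and have degree $q'$. Vertices above $Q'$ are \emph{dual} and have degree $q$. The components of $T\setminus\{z\}$ are the \emph{branches} at $z$.

The spins map the boundary of each quad to a contractible closed walk. Hence, once a vertex $z$ above $\sigma'(u_\infty)$ is chosen, they lift to a unique homomorphism $\ph$ from the quad graph to $T$ with $\ph(u_\infty)=z$. The spins at the ends of a diagonal agree if and only if the values of $\ph$ do. The law of $\ph$ is therefore given by~\eqref{eq:weight} with $\ph$ in place of the spins, and it is invariant under the automorphisms of $T$ that fix $z$.

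\begin{lemma}\label{lem:H}
For every face $u$ we have $|h'_n(u)|\leq C\,d(z,\ph(u))$. If $(q,q')\neq(2,2)$, then also $\mathbf E|h'_n(u)|^2\leq C\,\mathbf E[d(z,\ph(u))]$.
\end{lemma}
\begin{proof}
The height $h'_n(u)$ is the sum of the increments of $H$ along the geodesic from $z$ to $\ph(u)$, which gives the first bound. Given its length $2k$, this geodesic is uniform. Thus $h'_n(u)=\sum_{j=1}^ks_j(s'_j-s'_{j-1})$, where $s$ and $s'$ are independent stationary Markov chains on $Q$ and $Q'$ that jump to a uniformly chosen different state. Both chains are centred. The covariance of the $i$th and $j$th summands is therefore at most $C((q-1)(q'-1))^{-|i-j|}$ in modulus.
\end{proof}

If $\rho$ is the distance in the quad graph to a set of sites of the type of $z$, the \emph{truncation} of $\ph$ at $\rho$ sends $x$ to the point of the geodesic $[z,\ph(x)]$ at distance $\min\{d(z,\ph(x)),\rho(x)\}$ from $z$. By parity it is again a homomorphism.

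\subsection{Flat boundary conditions}
A \emph{complex} is a finite collection of quads with some sites of the same type identified. It need not be planar. In each connected component at least one site is \emph{pinned} to a given value in $T$. The model on a complex is the law of a type-preserving homomorphism $\ph$ with these values and with weight~\eqref{eq:weight}, together with $(\omega,\omega')$ sampled as above.

A quad is \emph{flat at} a primal vertex $z\in T$ if $\ph(v_1)=\ph(v_2)=z$ and $e^*\notin\omega'$. It is flat at a dual vertex $z$ if $\ph(u_1)=\ph(u_2)=z$ and $e\notin\omega$. Let $\cZ_z$ be the set of quads flat at $z$, seen as edges of the lattice of the type of $z$. Let $\cP_z$ be the set of all other quads, seen as edges of the other lattice. We use two facts.

\smallskip
\emph{Markov property.} The weight of a quad, multiplied by the probability that it is flat at $z$, does not depend on the neighbours of $z$ taken at its other two sites. It equals $\lambda_z:=a$ for primal $z$, and $\lambda_z:=b$ for dual $z$. So conditioning quads of the lattice to be flat amounts to deleting them and pinning their sites of the relevant type. No constraint is lost, because an unpinned site lying in both a deleted and a remaining quad is joined to a pinned site by a side of a remaining quad.

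For a finite set $D$ of quads, let $P^z_D$ be the law when all other quads are flat at $z$, and let $E^z_D$ be the expectation. Given an outermost circuit of $\cZ_z$ and the configuration outside it, the law inside is of this form. The measure $\mathbf P_{\Lambda_n}$ lifts to $P^z_{\Lambda_n}$ with $z$ dual.

\smallskip
\emph{Separation.} Along a path of $\cP_z$, the map $\ph$ stays in one branch at $z$. Indeed, the endpoints of an edge of $\cP_z$ either have the same value, or have a common neighbour whose value is not $z$. By planar duality, $\cZ_z$ separates any two sets whose values lie in disjoint families of branches at $z$.

\section{Positive association}\label{sec:fkg}

\subsection{The lattice condition}
Fix $z\in T$ and call each branch at $z$ positive or negative. Put $g(x)=\pm d(z,\ph(x))$, with the sign of the branch containing $\ph(x)$. In the \emph{unsigned} case all branches are positive, and we fix a ray $\ell$ from $z$. In the \emph{signed} case exactly one branch is positive, and we fix a geodesic line $\ell$ through $z$ that enters it.

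A diagonal $\{x,y\}$ has weight $\lambda^{d(\ph(x),\ph(y))/2}$ with $\lambda\in\{a,b\}$. If $m$ is the length of $[z,\ph(x)]\cap[z,\ph(y)]$, this weight equals
\[
\lambda^{(|g(x)|+|g(y)|)/2}\sum_{j=0}^mc_j,\qquad c_0=1,\quad c_j=(1-\lambda)\lambda^{-j}\ \text{ for }j\geq1 .
\]
We choose $j$ with probability proportional to $c_j$, and put $\kappa_{xy}=\pm j$ with the sign of the common branch. Suppose that $z$ is primal and $\ph(v_1)=\ph(v_2)=z$. Then $\kappa_{u_1u_2}\neq0$ has the same probability as $e^*\in\omega'$. So we may identify flatness at $z$ with the event $g(v_1)=g(v_2)=\kappa_{u_1u_2}=0$, and similarly for dual $z$.

\begin{proposition}\label{prop:fkg}
Let $B$ be a set of sites of a complex. Let $W(g,\kappa)$ be the total weight of the configurations with $\ph(B)\subset\ell$ and with the given $(g,\kappa)$. Then $W(\xi\vee\xi')W(\xi\wedge\xi')\geq W(\xi)W(\xi')$ for all pairs $\xi=(g,\kappa)$, $\xi'=(g',\kappa')$.
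\end{proposition}
\begin{proof}
A pair is admissible if $g$ has the correct parity and changes by one along sides, and each $\kappa_{xy}$ lies between $0$ and $g(x)$ and between $0$ and $g(y)$. Admissible pairs are closed under $\vee$ and $\wedge$. All $\ph$ compatible with $(g,\kappa)$ have the same weight, which is a product of functions of one variable each. It remains to count them.

For $k\geq1$, let $E_k$ consist of the sides with $g\geq k$ at both ends, the diagonals with $\kappa\geq k$, and an edge from an extra vertex to each $x\in B$ with $g(x)\geq k$. The $k$th step of the geodesic $[z,\ph(x)]$ is constant on each component of $E_k$. It is forced on the component of the extra vertex. On each other component within $\{g\geq k\}$ it can be chosen in $m_k\geq1$ ways, where $m_k$ depends only on $k$. The positive levels thus contribute $\prod_km_k^{N_k}$, where
\[
N_k=\#\{\text{components of }E_k\}-1-\#\{x:g(x)<k\},
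\]
isolated sites being counted as components.

By parity, no side $\{x,y\}$ has both $g(x)\geq k>g(y)$ and $g'(y)\geq k>g'(x)$. Hence $E_k(\xi\vee\xi')=E_k(\xi)\cup E_k(\xi')$ and $E_k(\xi\wedge\xi')=E_k(\xi)\cap E_k(\xi')$. The number of components is a supermodular function of the edge set, so $N_k$ is supermodular. The negative levels are treated in the same way.
\end{proof}

The inequality survives multiplication by functions of single variables. In particular we may restrict variables to intervals, and we may pin sites to values in $\ell$. By the FKG theorem~\cite{FKG}, the resulting measures are positively associated, and the conditional law given some of the variables is increasing in these variables.

In the unsigned case a quad is flat at $z$ exactly when all its variables are minimal. Lowering the conditioned variables and the pinned values to their minima gives the following.

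\begin{corollary}\label{cor:mon}
Consider the unsigned case, with all pinned values on a ray from $z$. Then $(g,\kappa)$ is positively associated, and $\cP_z$ is an increasing function of it. Let $D$ be a set of lattice quads whose pinned sites, if any, lie on its boundary and have value $z$. Given the variables of all other quads, the law in $D$ dominates $P^z_D$. In particular $P^z_D$ is increasing in $D$.
\end{corollary}

Unless we say otherwise, $g$ is unsigned.

\subsection{Crossing probabilities}
We use~\cite[Theorem~1]{KST} in the following form. There is an increasing homeomorphism $\psi$ of $[0,1]$ such that, for every positively associated bond percolation on $\Z^2$ that is invariant under the lattice symmetries, if a $2n\times6n$ rectangle is crossed the short way with probability $p$, then it is crossed the long way with probability at least $\psi(p)$.

Finite-volume versions are also given in~\cite{KST}. We deduce the one we need from a monotone coupling of all domains, of the kind used in~\cite{HS}.

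\begin{lemma}\label{lem:rsw}
For each $\delta>0$ there is $\eta>0$ such that the following holds for all $z$, $n$ and $K\geq3$. If $\cP_z$ connects $\Lambda_n$ to $\partial\Lambda_{3n}$ with $P^z_{\Lambda_{Kn}}$-probability at least $1-\eta$, then $\cP_z$ has a circuit in the annulus between them with $P^z_{\Lambda_{(K+7)n}}$-probability at least $1-\delta$.
\end{lemma}
\begin{proof}
All measures $P^z_D$ are normalized restrictions of one weight $W$, defined on the pairs $\xi=(g,\kappa)$ that are minimal outside a finite set. Let $\xi^{i,\pm}$ be obtained by moving the variable $i$ one step up or down. A step is $2$ for $g$ and $1$ for $\kappa$.

Attach to each variable independent Poisson processes of up marks and down marks, each mark carrying a uniform label $U\in[0,1]$. For each $D$, start from the minimal configuration. At a mark of a variable that is free in $D$, replace $\xi$ by $\xi^{i,\pm}$ if
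\[
U<W(\xi^{i,\pm})/(W(\xi)+W(\xi^{i,\pm})).
\]
This chain is reversible for $P^z_D$. It is irreducible, since one reaches the minimum by first lowering $\kappa$ and then repeatedly lowering a maximum of $g$.

By Proposition~\ref{prop:fkg} each update preserves the order. So the state $\xi_D(t)$ is increasing in $D$, increasing in the set of up marks, and decreasing in the set of down marks.

Let $D(e)$ be the set of quads whose centres are within $\ell^\infty$-distance $(K+3)n$ of the centre of $e$. Declare $e$ open if it belongs to $\cP_z$ in $\xi_{D(e)}(t)$. This percolation is invariant under the lattice symmetries, and it is positively associated by the Harris inequality for Poisson processes. Inside $\Lambda_{3n}$ it lies between the configurations given by $\Lambda_{Kn}$ and by $\Lambda_{(K+7)n}$.

For large $t$, the square root trick shows that it crosses a $2n\times6n$ rectangle the short way with probability at least $1-(2\eta)^{1/4}$. It therefore has a circuit with probability at least $\psi(1-(2\eta)^{1/4})^4$. Now let $t\to\infty$.
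\end{proof}

\section{Reflection positivity}\label{sec:rp}

The goal of this section is the following bound, valid for all values of the parameters.

\begin{proposition}\label{prop:upper}
For all $z\in T$, $n\geq2$, $D\subset\Lambda_n$ and all sites $x$, we have $E^z_D[g(x)]\leq C\sqrt{\log n}$.
\end{proposition}

By symmetry and monotonicity we may take $z$ primal, $x=0$ and $D=\Lambda_n$.

\subsection{A massive measure}
For $\varepsilon\in(0,1]$, let $\mu_{\varepsilon,D}$ be $P^z_D$ tilted by $\exp(-\varepsilon\sum_vg(v))$, where the sum is over vertices. Corollary~\ref{cor:mon} applies to these measures too. For $D=\Lambda_{2n}$, the untilted partition function is at most $C^{n^2}$ and the tilted one is at least $1$. Jensen's inequality gives $\varepsilon\,\mu_{\varepsilon,\Lambda_{2n}}[\sum_vg(v)]\leq Cn^2$. By monotonicity in $D$ it follows that
\begin{equation}\label{eq:crude}
\mu_{\varepsilon,D}[g(v)]\leq C/\varepsilon\qquad\text{for all $D$ and all vertices $v$}.
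\end{equation}

Given $(g,\kappa)$, the law of $\ph$ on a finite set is determined by $g$ and by the partitions of that set induced by the graphs $E_k$. These data increase with $D$. So $\ph$ converges in law as $D$ exhausts the plane, and the limit $\mu_\varepsilon$ does not depend on the exhaustion. In particular $\mu_\varepsilon$ is invariant under the symmetries of $\Z^2$.

The measure $\mu_\varepsilon$ is reflection positive for the lines $x_i\in\frac12\Z$ and $x_1\pm x_2\in\Z$. It suffices to check this for domains symmetric about the line. A diagonal line consists of sides of quads, so given $\ph$ on the line, the two halves are independent and have the same law. Across a horizontal or vertical line the halves are coupled only by factors $\lambda+(1-\lambda)\mathbf 1\{\ph(x)=\ph(y)\}$, with $x,y$ mirror images. These kernels are positive semidefinite because $\lambda\leq1$.

\subsection{The infrared bound}

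\begin{lemma}\label{lem:ir}
Let $\Theta$ be a $1$-Lipschitz map from $T$ to a real Hilbert space, with $\mu_\varepsilon\|\Theta(\ph(0))\|^2<\infty$. Then, with an absolute constant $C$,
\[
\mu_\varepsilon\|\Theta(\ph(x))-\Theta(\ph(0))\|^2\leq C\log(2+|x|),\qquad x\in\Z^2 .
\]
\end{lemma}
\begin{proof}
Put $G(x)=\mu_\varepsilon\langle\Theta(\ph(0)),\Theta(\ph(x))\rangle$. This function is positive definite and has the lattice symmetries. For each reflection $\theta$ above, the kernel $G(x-\theta y)$ is positive semidefinite on a closed half-plane. We show that these properties imply
\begin{equation}\label{eq:G}
G(0)-G(x)\leq C\Delta\log(2+|x|),\qquad\Delta:=G(0)-G(1,1).
\end{equation}
This is enough, as $\Delta\leq2$.

The covariance of the massive lattice free field has the same properties and is summable. Normalized to equal $1$ at the origin, it tends to $1$ pointwise as the mass vanishes. Multiplying by it, we may assume that $G$ is summable. Let $\hat G\geq0$ be its Fourier transform.

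Fix $k_2$ and put $s_n=\sum_yG(n,y)e^{ik_2y}$. The Hankel matrices $(s_{i+j})$ and $(s_{i+j+1})$ are positive semidefinite, and $s_n\to0$. So $s_n=\int_{[0,1)}\tau^{|n|}d\nu(\tau)$ for a positive measure $\nu$, and
\[
\hat G(k_1,k_2)=\int\frac{1-\tau^2}{(1-\tau)^2+2\tau(1-\cos k_1)}\,d\nu(\tau).
\]
Thus $\hat G$ is decreasing in $k_1\in[0,\pi]$, and $(1-\cos k_1)\hat G$ is increasing. The same holds in $k_2$.

The diagonal reflections give the same conclusions for $\tilde G(i,j)=G(i+j,i-j)$. Its Fourier transform at $(k_1+k_2,k_1-k_2)$ is $\frac12(\hat G(k)+\hat G(k+(\pi,\pi)))$. Hence $\hat G(\pi/2,0)$ is at most twice the value of this transform at $(\pi/2,\pi/2)$. That value is at most the average of the transform over $[\pi/4,\pi/2]^2$, which is at most $C(\tilde G(0,0)-\tilde G(1,0))=C\Delta$.

For $0\leq k_2\leq k_1\leq\pi$ we conclude that $\hat G(k)\leq\hat G(k_1,0)\leq C\Delta/k_1^2$. Integrating against $1-\cos(k\cdot x)$ gives~\eqref{eq:G}.
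\end{proof}

\begin{corollary}\label{cor:ir}
We have $\mu_\varepsilon[d(\ph(0),\ph(x))]\leq C\sqrt{\log(2+|x|)}$, uniformly in $\varepsilon$.
\end{corollary}
\begin{proof}
For an integer $K\geq2$ define $\Theta:T\to\ell^2(T)$ by
\[
\Theta(y)=K^{-1/2}\sum_{p\in[z,y]}\min\{d(p,y),K\}\,\delta_p .
\]
Moving $y$ by one step changes at most $K$ coordinates, each by $K^{-1/2}$. So $\Theta$ is $1$-Lipschitz. It is square integrable by~\eqref{eq:crude}.

If $d(y,y')\geq2K$, then the last $K$ vertices of one of the geodesics $[z,y]$, $[z,y']$ do not lie on the other. Hence $\|\Theta(y)-\Theta(y')\|^2\geq K^{-1}\sum_{j<K}j^2\geq K^2/8$. Lemma~\ref{lem:ir} gives
\[
\mu_\varepsilon\big(d(\ph(0),\ph(x))\geq2K\big)\leq CK^{-2}\log(2+|x|).
\]
Bound this probability by $1$ for $K\leq\sqrt{\log(2+|x|)}$, and sum over $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $m=n^3$, $\varepsilon=1/m$, $R=m^8$ and $l=m^6$. Let $A$ be the average of $d(\ph(0),\ph(v))$ over the vertices of $\Lambda_R$. We claim that
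\begin{equation}\label{eq:zero}
\mu_\varepsilon\big(g(0)\geq2A+1\big)\leq C/m .
\end{equation}
Apply~\eqref{eq:crude} and Markov's inequality at the points of $l\Z^2\cap\Lambda_{2R}$. Since $g$ is Lipschitz, we get $g\leq5l$ on $\Lambda_{2R}$ except with probability $C(R/l)^2m/l=C/m$.

Suppose that this bound holds and that $g(0)\geq2A+1$. Then the average of $g$ over the vertices of $\Lambda_R$ is at least $A+1$. Inside $\Lambda_R$, apply an automorphism of $T$ that sends $\ph(0)$ to $z$ and depends only on $\ph(0)$. The average becomes $A$. Then truncate, inside and outside, at the distance to the vertices of $\partial\Lambda_R$. The result is a homomorphism, and the truncation affects only the $O(Rl)$ sites within distance $10l$ of $\partial\Lambda_R$.

This map multiplies the weight by at least $e^{\varepsilon R^2-CRl}$, and it is at most $e^{CRl}$-to-one. So the event has probability at most $e^{-m^{15}+Cm^{14}}$ in every large domain, and~\eqref{eq:zero} follows.

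In $\Lambda_n$ we have $g\leq Cn$ and $\varepsilon\sum_vg(v)\leq C$. Therefore $P^z_{\Lambda_n}\leq C\mu_{\varepsilon,\Lambda_n}$. By monotonicity, \eqref{eq:zero} and Corollary~\ref{cor:ir},
\[
E^z_{\Lambda_n}[g(0)]\leq C\mu_\varepsilon[\min\{g(0),Cn\}]\leq C\mu_\varepsilon[2A+1]+Cn/m\leq C\sqrt{\log n}.\qedhere
\]
\end{proof}

\section{Flat circuits}\label{sec:flat}

In this section we assume that exponential decay fails, that is, for some $z_0\in T$,
\begin{equation}\label{eq:D}
\limsup_{k\to\infty}\frac1k\log\sup_{D,x}P^{z_0}_D\big(d(z_0,\ph(x))\geq k\big)=0.\tag{D}
\end{equation}

We work on cylinders of circumference $L$. The \emph{row} at height $s\in\frac12\Z$ consists of the sites and the quads centred at that height. It is primal or dual according to the type of its sites. A \emph{ring} is a non-contractible circuit.

Let $P^{yy'}_n$ be the model on a cylinder of height $n$ whose bottom row is flat at $y$ and whose top row is flat at $y'$. Let $Z^{yy'}(n)$ be its partition function, in which the two boundary rows together contribute $(\lambda_y\lambda_{y'})^{L/2}$. By the Markov property,
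\begin{equation}\label{eq:prod}
P^{yy'}_{m+m'}(\text{the row at distance $m$ from the bottom is flat at }z)=\frac{Z^{yz}(m)Z^{zy'}(m')}{Z^{yy'}(m+m')}.
\end{equation}
We let $L\to\infty$ along a fixed sequence for which all the limits $\Psi^{yy'}(n)=\lim\frac1L\log Z^{yy'}(n)$ exist. The \emph{rate} of an event is $\liminf\frac1L\log$ of its probability.

Under $P^{zz}_m$ we have $g\leq m$. So truncating at the distance to a vertical line of the type of $z$ changes a bounded number of sites. Hence, for every event $A$ that depends only on $\ph$ at distance more than $m$ from the line,
\begin{equation}\label{eq:seam}
P^{zz}_m(A\cap\{\text{the line is flat at }z\})\geq c(m)\,P^{zz}_m(A),
\end{equation}
where $c(m)>0$ does not depend on $L$. This lets us pass between cylinders and rectangles.

\subsection{Existence of flat circuits}

\begin{lemma}\label{lem:zero}
Let $y\neq z_0$ and $\varepsilon>0$. For all large $n$, the event that $\cZ_y$ has a ring on each side of the middle of the cylinder has rate at least $-\varepsilon$ under $P^{z_0z_0}_n$.
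\end{lemma}
\begin{proof}
Put $j=d(z_0,y)$. By~\eqref{eq:D} there are an arbitrarily large $k$, a domain $D$ and a site $x$ with $P^{z_0}_D(g(x)\geq k)\geq e^{-\varepsilon k/3}$. On this event $g>j$ within $\ell^\infty$-distance $k/4$ of $x$.

If $n$ is large, we may apply Corollary~\ref{cor:mon} to at most $3L/k$ translates of the event. With probability at least $e^{-\varepsilon L}$ we get $g>j$ on a band of height $4$ around the middle. The band is connected, so its values lie beyond a single vertex at distance $j$ from $z_0$. By symmetry this vertex is $y$ with probability bounded below. The rings then exist by separation.
\end{proof}

\begin{lemma}\label{lem:fav}
For each $K\geq3$ there is $c>0$ such that, for all $z$ and $n$,
\[
P^z_{\Lambda_{Kn}}(\cP_z\text{ does not connect $\Lambda_n$ to }\partial\Lambda_{3n})\geq c .
\]
\end{lemma}
\begin{proof}
Put $K'=K+7$. By Lemma~\ref{lem:rsw}, it suffices to show that $\cZ_z$ crosses the annulus between $\Lambda_n$ and $\partial\Lambda_{3n}$ with $P^z_{\Lambda_{K'n}}$-probability at least some $\delta=\delta(K)$. Suppose that this fails for some $n$.

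Choose $y$ of the type of $z$ with $d(z_0,y)\geq10K'n$. In a cylinder with boundary value $z_0$, a ring of $\cZ_y$ stays at distance at least $5K'n$ from the boundary rows. It yields a $*$-connected self-avoiding path of $M=\lfloor L/10n\rfloor$ boxes $x+\Lambda_n$, $x\in2n\Z^2$, all of whose annuli are crossed by $\cZ_y$. At least $M/(CK'^2)$ of the corresponding boxes $x+\Lambda_{K'n}$ are disjoint.

By Corollary~\ref{cor:mon}, applied at $y$, each of these crossings has conditional probability at most $\delta$ given the previous ones. So the ring has probability at most $O(L)\,8^M\delta^{M/(CK'^2)}$. For small $\delta(K)$ its rate is at most $-1/(10n)$, whatever the height of the cylinder. This contradicts Lemma~\ref{lem:zero}.
\end{proof}

Let $G_n$ be the event that all clusters of $\cP_z$ have $\ell^\infty$-diameter at most $n$.

\begin{lemma}\label{lem:grid}
For all $z$ and $1\leq n\leq N$ we have $P^z_{\Lambda_N}(G_n)\geq e^{-C(N/n)^2}$. For $m\geq n$, the rate of $G_n$ under $P^{zz}_m$ is at least $-Cm/n^2$.
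\end{lemma}
\begin{proof}
For bounded $n$, let all quads be flat. For larger $n$, put $l=n/20$. For $x\in l\Z^2$, let $A_x$ be the event that $\cP_z$ does not connect $x+\Lambda_l$ to $x+\partial\Lambda_{3l}$.

Let $B\subset G_n$ be decreasing in $\cP_z$. Reveal the clusters of $\cP_z$ that leave $x+\Lambda_{2n}$, together with their flat boundaries. If $B$ is still possible, these clusters avoid $x+\Lambda_{n/2}$. The law of the remaining quads is $P^z_D$ for some $D\subset x+\Lambda_{2n}$. Corollary~\ref{cor:mon} and Lemma~\ref{lem:fav} give $P^z_{\Lambda_N}(A_x\cap B)\geq cP^z_{\Lambda_N}(B)$.

We add the events $A_x$ one at a time. Their intersection implies $G_{n/2}$, so
\[
P^z_{\Lambda_N}(G_{n/2})\geq e^{-C(1+N/n)^2}P^z_{\Lambda_N}(G_n).
\]
Iterating from a scale of order $N$, where $G_n$ is certain, proves the first claim.

A box of side $L$ contains of order $L/m$ disjoint $L\times m$ rectangles. By Corollary~\ref{cor:mon}, the probability of $G_n$ in the box is at most the product of its probabilities in these rectangles with flat boundary. Each of the latter is therefore at least $e^{-CLm/n^2}$. The second claim follows from~\eqref{eq:seam} with $A$ the sure event.
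\end{proof}

\subsection{Free energy of a cylinder}

\begin{lemma}\label{lem:pin}
Consider a cylinder with any flat boundary conditions. Let $s_0<s_1<s_2$ be heights of rows of the type of $y$, where $s_0$ and $s_2$ may lie outside the cylinder. Let $R$ be the event that $\cZ_y$ has a ring between $s_0$ and $s_1$ and a ring between $s_1$ and $s_2$. A boundary row flat at $y$ counts as a ring. Then
\[
P(\text{row $s_1$ is flat at }y)\geq P(R)\,\frac{Z^{yy}(s_1-s_0)\,Z^{yy}(s_2-s_1)}{Z^{yy}(s_2-s_0)} .
\]
\end{lemma}
\begin{proof}
Condition on the lowest ring of the first kind and on the highest ring of the second kind. Between them the law is $P^y_D$, with $D$ contained in the cylinder from $s_0$ to $s_2$. Apply Corollary~\ref{cor:mon} and~\eqref{eq:prod}.
\end{proof}

\begin{proposition}\label{prop:cas}
There are a constant $\mathfrak f$ and constants $\beta_z$, depending only on the type of $z$, such that $\Phi^{yy'}(n):=\Psi^{yy'}(n)-n\mathfrak f-\beta_y-\beta_{y'}$ satisfies
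\begin{equation}\label{eq:cas}
0\leq\Phi^{zz}(n)\leq C/n\qquad\text{for all $z$ and $n\geq1$}.
\end{equation}
Moreover, $\liminf_{n\to\infty}\Phi^{ww'}(n)\geq0$ for adjacent $w,w'\in T$.
\end{proposition}
\begin{proof}
Write $\Psi=\Psi^{zz}$. By~\eqref{eq:prod} it is superadditive, so $\Psi(n)/n$ has a finite limit $\mathfrak f$. This limit is the same for both types, because $Z^{ww}(n+1)\geq Z^{ww'}(1/2)^2Z^{w'w'}(n)$ for adjacent $w,w'$, and conversely.

The number $u(n)=2\Psi(n)-\Psi(2n)$ is the rate at which the middle row is flat under $P^{zz}_{2n}$. It is non-increasing by Corollary~\ref{cor:mon}. By Lemma~\ref{lem:grid}, under $P^{zz}_{4n}$ there are flat rings within distance $n$ on both sides of the middle row with rate at least $-C/n$. Lemma~\ref{lem:pin} then gives $u(2n)\geq u(n)-C/n$. So $u$ has a finite limit $2\beta_z$, and $0\leq u(n)-2\beta_z\leq C/n$. Iterating $\Psi(n)=\frac12\Psi(2n)+\frac12u(n)$ yields
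\[
\Psi(n)-n\mathfrak f-2\beta_z=\sum_{j\geq0}2^{-j-1}\big(u(2^jn)-2\beta_z\big),
\]
which proves~\eqref{eq:cas}.

For the last claim, let $y$ be adjacent to $z_0$ and $n\in\Z+\frac12$. Apply Lemma~\ref{lem:pin} to the middle row under $P^{z_0z_0}_{2n}$, with $s_0$ and $s_2$ half a unit outside the cylinder. By Lemma~\ref{lem:zero}, for large $n$,
\[
2\Phi^{z_0y}(n)-\Phi^{z_0z_0}(2n)\geq-\varepsilon+2\Phi^{yy}(n+\tfrac12)-\Phi^{yy}(2n+1).
\]
Now use~\eqref{eq:cas}.
\end{proof}

\section{Dobrushin boundary conditions for $a+b\geq1$}\label{sec:dob}

Fix adjacent vertices $w,w'\in T$, with $w$ primal. Let $P=P^{ww'}_n$, with the bottom row at height $0$. This section does not use~\eqref{eq:D}.

\begin{proposition}\label{prop:push}
Assume that $a+b\geq1$. For all large $n$ and all $L\geq n$, at least one of the following events has $P$-probability at least $e^{-CL/n}$:
\begin{itemize}
\item there is a ring of $\cZ_w$ above height $n/4$,
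\item there is a ring of $\cZ_{w'}$ below height $3n/4$.
\end{itemize}
\end{proposition}

Here we use the signed function $g$ centred at $w$, the branch of $w'$ being positive. A quad is \emph{plus} if it is an edge of $\cP_w$ with values in the branch of $w'$. It is \emph{minus} if it is an edge of $\cP_{w'}$ with values in the branch of $w$. Plus quads are seen as dual edges and minus quads as primal edges.

A quad with $\max g\geq2$ is plus, and a quad with $\min g\leq-1$ is minus. Any other quad takes only the values $w,w'$. It is plus if $e^*\in\omega'$ and minus if $e\in\omega$. Since $a+b\geq1$, \emph{no quad is both plus and minus}. Order the states as minus $<$ neither $<$ plus. Given $g$, the states are independent and stochastically increasing in $g$. So $g$ and the states are jointly positively associated.

Let $s=\lceil n/4\rceil+\frac12$, $t=\lfloor3n/4\rfloor$ and $S=\{s\leq x_2\leq t\}$. A \emph{crossing} is a simple path in $S$ that joins its two boundary lines and meets them only at its ends.

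\subsection{Fjords}
Let $\cK$ be the cluster of the bottom row formed by the minus edges centred below row $t$. Let $J$ be an interval of row $t$, and suppose that $\cK$ meets $J$. We define:
\begin{itemize}
\item $J^\circ$, the smallest subinterval of $J$ that contains $\cK\cap J$;
\item $O$, the set of faces that can be reached from $\{x_2=t\}\setminus J^\circ$ by a curve that runs below this line and avoids $\cK$;
\item $\Xi$, the set of edges of $\cK$, outside the bottom row, that have a face in $O$;
\item $\Xi'$, the set of other edges centred strictly between rows $0$ and $t$ that have a face in $O$ and an endpoint in $\cK$;
\item $F$, the set of quads, outside the bottom row, that have a face below row $t$ and no face in $O$.
\end{itemize}
We call $\cF=(J^\circ,O,\Xi,\Xi')$ the \emph{fjord} at $J$. The set $F$ meets row $t$ only in $J^\circ$.

Let $P^{\cF}$ be $P$ conditioned on $\Xi$ being flat at $w$ and $\Xi'$ being flat at $w'$. Let $E_\cF$ be the event that some plus path avoiding $\Xi\cup\Xi'$ starts at a face of the top row or of $\Xi'$, and ends with a crossing made of quads of $F$.

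An edge separating a face of $O$ from another face below row $t$ belongs to $\Xi$. This gives the following property, for each site $x$ of $F$ strictly between rows $0$ and $t$.
\begin{enumerate}
\item[($*$)] Every quad at $x$ that is not in $F$ is flat under $P^\cF$. If $x$ is a vertex, it is pinned exactly when such a quad exists, and then its value is $w$. If $x$ is a face, it is not pinned, and every such quad is flat at $w$.
\end{enumerate}

\begin{lemma}\label{lem:fjord}
We have $P(E_\cF\mid\cF)\leq P^\cF(E_\cF)$.
\end{lemma}
\begin{proof}
The fjord takes a given value if and only if all edges of $\Xi$ are minus, no edge of $\Xi'$ is minus, and $\Xi$ is joined to the bottom row by minus edges centred below row $t$. Indeed, these conditions fix the boundary of $O$, and they prevent $\cK$ from entering $O$ any further.

Each edge of $\Xi'$ has an endpoint on $\Xi$ or on the bottom row, where $g\leq0$. For such an edge, not being minus is the same as being flat at $w'$.

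Let $\nu$ be $P$ conditioned on $\Xi'$ being flat at $w'$ and on no quad of $\Xi$ being plus. For a quad, the second condition reads $g(v_1),g(v_2),\kappa_{u_1u_2}\leq0$. So $(g,\kappa)$ is positively associated under $\nu$, by Proposition~\ref{prop:fkg}. As above, so are $g$ and the states of the quads outside $\Xi'$.

The law $P(\,\cdot\mid\cF)$ is $\nu$ conditioned on a decreasing event of these states. Hence $P(E_\cF\mid\cF)\leq\nu(E_\cF)$. The law $P^\cF$ is $\nu$ conditioned on the increasing event that $g(v_1),g(v_2),\kappa_{u_1u_2}\geq0$ on $\Xi$. The conditional probability of $E_\cF$ given $g$ is the same increasing function under $\nu$ and under $P^\cF$. Hence $\nu(E_\cF)\leq P^\cF(E_\cF)$.
\end{proof}

Exchanging $w$ with $w'$, plus with minus, top with bottom, and row $t$ with row $s$, we obtain \emph{dual fjords} $\cF'$, with sets $F'$, measures $P^{\cF'}$ and events $E_{\cF'}$.

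\subsection{Gluing two fjords}
We lift $S$, $F$ and $F'$ to the plane and regard them as closed sets.

\begin{lemma}\label{lem:glue}
Let $\cF$ be a fjord, $\cF'$ a dual fjord, and $\theta$ a symmetry of $\Z^2$. Let $Y$ be a compact union of connected components of $F\cap\theta F'$, contained in the interior of $S\cap\theta S$. Assume that $Y$ and $\theta^{-1}Y$ project injectively to the cylinder. Assume also that any dual crossing $\pi$ made of quads of $F$, and any primal crossing $\pi'$ made of quads of $F'$, have lifts such that $\pi$ and $\theta\pi'$ meet in $Y$. Then
\[
P^\cF(E_\cF)+P^{\cF'}(E_{\cF'})\leq1 .
\]
\end{lemma}
\begin{proof}
Let $\mathsf D$ and $\mathsf D'$ be the complexes of $P^\cF$ and $P^{\cF'}$, with the flat quads deleted. Let $X$ be the set of quads in $Y$ that belong to both $F$ and $\theta F'$. A quad that belongs to both and shares a site with $X$ is itself in $X$.

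Form a new complex from the disjoint union of $\mathsf D$ and $\mathsf D'$ by identifying the two copies of each quad and each site of $X$. Unpin the identified sites and keep all other pins. By ($*$), the starting points allowed in $E_\cF$ and $E_{\cF'}$ remain pinned. We discard any component left without pins, as it plays no role in these events. Let $P^*$ be the model on the resulting complex.

Let $A$ be the event that all quads of $\mathsf D'\setminus X$ are flat at $w$, and that all vertices of $X$ pinned in $\mathsf D$ have value $w$. We claim that, given $A$, the law on $\mathsf D$ is $P^\cF$. We must check that $A$ puts no new constraint on a site $x$ of $X$ that lies in a quad $f$ of $\mathsf D'\setminus X$. By ($*$) for $\cF'$, the quad $f$ is in $\theta F'$. As $f\notin X$, it is not in $F$. Now apply ($*$) for $\cF$. If $x$ is a vertex, it is already pinned to $w$ in $\mathsf D$. If $x$ is a face, its value is already adjacent to $w$ in $\mathsf D$. This proves the claim.

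Use the unsigned order at $w$. All pins are $w$ or $w'$, so Corollary~\ref{cor:mon} applies to $P^*$. The event $A$ is decreasing. The event $E_\cF$ is increasing, because a path from a face pinned to $w'$ is plus exactly when it lies in $\cP_w$. Therefore
\[
P^*(E_\cF)\geq P^*(E_\cF\mid A)=P^\cF(E_\cF).
\]
In the same way, the unsigned order at $w'$ gives $P^*(E_{\cF'})\geq P^{\cF'}(E_{\cF'})$. If both events occurred, a plus crossing and a minus crossing would share a quad of $X$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
Put $r=\lfloor n/1000\rfloor$. Suppose that both events have probability less than $\eta^{4L/r}$, where $\eta$ is a small absolute constant. If no plus path joins the top row to row $s$, the first event occurs. If no minus path joins the bottom row to row $t$, the second event occurs.

\smallskip
{\bf Step I}: \emph{many crossings.} Let $I$ be an interval of length $r$ in row $s$. With probability at least $1-\eta$, some plus path from the top row first meets row $s$ in $I$. Otherwise, positive association applied to at most $2L/r$ translates of the complementary event would make the first event too likely. The same holds for minus paths from the bottom row and intervals of row $t$.

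Next, let $A_x$ be the event that some plus crossing, lifted to the plane, has its top end at abscissa at most $x-r$ and its bottom end at abscissa at least $x+r$. Let $B_x$ be its mirror image about $x$. Crossings that realize $A_x$ and $B_{x'}$ intersect when $|x-x'|\leq r$. So at most $4L/r$ of these events together block all minus crossings. By positive association and symmetry, $P(A_x)=P(B_x)\leq\eta$. The same holds for minus crossings.

A union bound gives an event $\cG$, with $P(\cG^c)\leq C_0\eta$ for an absolute constant $C_0$, on which the following holds for all $|k|\leq5$.
\begin{itemize}
\item A plus path from the top row, stopped at row $s$, ends with a crossing $c_k^+$ whose two ends are within $4r$ of the abscissa $20kr$.
\item A minus path from the bottom row, stopped at row $t$, ends with a crossing $c_k^-$ whose two ends are within $4r$ of the abscissa $(20k+10)r$.
\end{itemize}
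Plus and minus crossings are disjoint. So these crossings alternate from left to right.

\smallskip
{\bf Step II}: \emph{six fjords.} For $k\in\{-4,0,4\}$, let $\cF_k$ be the fjord at $[(20k-15)r,(20k+15)r]$, and let $\cF'_k$ be the dual fjord at $[(20k-5)r,(20k+25)r]$.

On $\cG$, the crossing $c^+_k$ starts between the ends of $c^-_{k-1}$ and $c^-_k$, which lie in $J^\circ$ and are joined to the bottom row in $\cK$. So $c_k^+$ avoids $O$, and $E_{\cF_k}$ occurs. The faces of $c^+_{k\pm1}$ lie in $O$, so these two crossings avoid $F_k$. In the same way $E_{\cF'_k}$ occurs, and $c^-_{k\pm1}$ avoid $F'_k$.

For each of the six fjords, $P(\cG\mid\cF)\leq1/2$ has probability at most $2C_0\eta$. Choose $\eta<1/(13C_0)$. By Lemma~\ref{lem:fjord} we can then fix one configuration in $\cG$ such that
\begin{equation}\label{eq:bad}
P^{\cF_k}(E_{\cF_k})>\tfrac12\quad\text{and}\quad P^{\cF'_k}(E_{\cF'_k})>\tfrac12\qquad\text{for }k\in\{-4,0,4\}.
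\end{equation}

In the plane, let $U_k$ be the part of $F_k\cap S$ between $c^+_{k-1}$ and $c^+_{k+1}$. Let $U'_k$ be the part of $F'_k\cap S$ between $c^-_{k-1}$ and $c^-_{k+1}$. These sets are unions of components of $F_k\cap S$ and of $F_k'\cap S$. Every crossing made of quads of $F_k$ has a lift in $U_k$, and similarly for $F'_k$ and $U'_k$. Both sets lie strictly between $c^+_{k-1}$ and $c^-_{k+1}$, so they project injectively. They meet $\partial S$ only at abscissas in $[(20k-24)r,(20k+34)r]$.

\smallskip
{\bf Step III}: \emph{the fjords can be made to cross.} We contradict~\eqref{eq:bad} by Lemma~\ref{lem:glue}. There are three cases.

Suppose first that $c^+_3$ meets the line $x_1=120r$, and let $\theta$ be the reflection in this line. Follow $c_3^+$ from its top end until it first meets the line. This arc $\gamma$, its image $\theta\gamma$, and a segment of $\{x_2=t\}$ bound a Jordan domain $R$ in $S$.

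The set $U_4\cap\theta U'_4$ avoids $\gamma$ and $\theta\gamma$. It also avoids $\{x_2=t\}$, where $U_4$ and $\theta U_4'$ lie on opposite sides of the mirror. So $Y=U_4\cap\theta U_4'\cap R$ is a compact union of components of $F_4\cap\theta F'_4$ in the interior of $S$.

A crossing in $U_4$ enters $R$ through the left half of its top side. It avoids $\gamma$, so it first leaves $R$ through $\theta\gamma$. A crossing in $\theta U'_4$ enters through the right half and first leaves through $\gamma$. The endpoints of these two pieces interlace on $\partial R$. So the pieces meet in $Y$, and Lemma~\ref{lem:glue} applies.

If $c^-_{-3}$ meets the line $x_1=-120r$, the same argument works for $k=-4$, with $\gamma$ an arc of $c^-_{-3}$.

In the remaining case $U_0$ and $U'_0$, which lie between $c^-_{-3}$ and $c^+_3$, are contained in $\{|x_1|<120r\}$. The height of $S$ is at least $400r$. Let $\theta$ be the rotation by $\pi/2$ about the vertex $(0,\lfloor n/2\rfloor)$, and put $Y=U_0\cap\theta U'_0$. A crossing in $U_0$ traverses the central square of side $240r$ vertically, and the image of a crossing in $U'_0$ traverses it horizontally. They meet in $Y$, so Lemma~\ref{lem:glue} applies again.
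\end{proof}

\section{The model on $\Z^2$}\label{sec:square}

We can now state our results.

\begin{theorem}\label{thm:main}
Let $(q,q')\neq(2,2)$ and $a+b\geq1$. There are $c,C>0$ such that, for all $n$, all faces $u$ and all $k\geq0$,
\[
\mathbf P_{\Lambda_n}(|h'_n(u)|\geq k)\leq Ce^{-ck}.
\]
In particular $\sup_{n,u}\mathbf{Var}_{\Lambda_n}[h'_n(u)]<\infty$. If $q,q'\geq2$, the same bound holds for $P^z_D(d(z,\ph(x))\geq k)$, uniformly in $z$, $D$ and $x$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $(q,q')\neq(2,2)$ and $a,b\in(0,1]$. Then $\mathbf{Var}_{\Lambda_n}[h'_n(u)]\leq C\sqrt{\log n}$ for all $n\geq2$ and all faces $u$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:H} with Proposition~\ref{prop:upper}.
\end{proof}

\subsection*{The region $a+b\geq1$}
In the next three lemmas we assume~\eqref{eq:D} and $a+b\geq1$, and $g$ is again unsigned.

\begin{lemma}\label{lem:tension}
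For adjacent $w,w'$ and all large $n$ we have $\Phi^{ww'}(n)\geq-C/n$.
\end{lemma}
\begin{proof}
Let $\frac45n\leq n'<n$ be half-integers. Suppose that the second event of Proposition~\ref{prop:push} has the stated probability for infinitely many $L$. Apply Lemma~\ref{lem:pin} with $y=w'$ and $(s_0,s_1,s_2)=(-\frac12,n',n)$, using the top row as the upper ring. Together with~\eqref{eq:prod} and~\eqref{eq:cas}, this gives
\[
\Phi^{ww'}(n')-\Phi^{ww'}(n)\geq-C/n+\Phi^{w'w'}(n'+\tfrac12)-\Phi^{w'w'}(n+\tfrac12)\geq-C'/n .
\]
The first event gives the same inequality, by pinning the row at height $n-n'$ to $w$. Chain these inequalities along a geometric sequence of heights tending to infinity. The errors are summable, and $\liminf\Phi^{ww'}\geq0$ by Proposition~\ref{prop:cas}.
\end{proof}

\begin{lemma}\label{lem:far}
Let $d(z,y)\in\{1,2,4,8\}$. For all large $n$, the event that $\cZ_y$ has a ring has rate at least $-C/n$ under $P^{zz}_n$.
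\end{lemma}
\begin{proof}
Suppose that $\Phi^{zy}(m)\geq-C/m$ for large $m$ whenever $d(z,y)=j$. For $j=1$ this is Lemma~\ref{lem:tension}. We deduce the claim for distance $j$, and then the same hypothesis for distance $2j$.

Put $m=n/5$. Let $A$ be the event that the rows at heights $m$ and $4m$ are flat at $y$. Let $B$ be the event that the whole band from $2m$ to $3m$ is flat at $y$. Let $R$ be the event that this band contains a ring of $\cZ_y$.

In the unsigned order at $y$, the event $A$ is decreasing, and $B$ says that all variables of the band are minimal. So the conditional probability of $A$ given these variables is at most $P^{zz}_n(A\mid B)$. It follows that
\[
P^{zz}_n(R)\geq P^{zz}_n(R\mid A)\,\frac{P^{zz}_n(A)}{P^{zz}_n(A\mid B)}
=P^{yy}_{3m}(R)\,\frac{Z^{yy}(3m)\,Z^{zy}(2m)^2}{Z^{zz}(5m)\,Z^{yy}(m)^2},
\]
where we used~\eqref{eq:prod}. The first factor has rate at least $-C/n$ by Lemma~\ref{lem:grid}. The second has rate
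\[
\Phi^{yy}(3m)+2\Phi^{zy}(2m)-\Phi^{zz}(5m)-2\Phi^{yy}(m)\geq-C/n .
\]

Now choose an automorphism of $T$ that fixes $y$ and sends $z$ to a vertex $z'$ with $d(z,z')=2j$. Applying it above the lowest ring of $\cZ_y$ is injective and preserves weights. Hence $Z^{zz'}(n)\geq Z^{zz}(n)P^{zz}_n(R)$, and so $\Phi^{zz'}(n)\geq-C/n$.
\end{proof}

Let $z$ be primal. Let $A_n$ be the event that some primal circuit surrounding $\Lambda_n$ has $g\geq4$ at all its vertices.

\begin{lemma}\label{lem:circ}
For all large $n$ we have $P^z_{\Lambda_{4n}}(A_n)\geq c$.
\end{lemma}
\begin{proof}
We work under $P^z_{\Lambda_N}$, with $2N=L\to\infty$ and $n$ fixed. Call the points of $10n\Z^2\cap\Lambda_{N/2}$ \emph{centres}. By Lemma~\ref{lem:grid}, with probability at least $e^{-C(N/n)^2}$, every box $x+\Lambda_{2n}$ around a centre contains a circuit of $\cZ_z$ surrounding $x+\Lambda_n$.

A \emph{corridor} is a horizontal or vertical rectangle of width $n$ that runs across $\Lambda_N$ at distance between $3n$ and $4n$ from a line of centres. Corridors avoid the boxes $x+\Lambda_{2n}$. By Lemma~\ref{lem:far} with distance $8$ and by~\eqref{eq:seam}, a corridor with flat boundary is crossed lengthwise, up to distance $n$ from its ends, by a primal path with $g\geq8$ with probability at least $e^{-CN/n}$. Condition on the variables in the boxes and apply Corollary~\ref{cor:mon}. We find that all the circuits and all the corridor crossings exist together with probability at least $e^{-C(N/n)^2}$.

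The corridor crossings form a connected grid. Its values therefore lie beyond a single vertex $y$ with $d(z,y)=4$. At the cost of a constant factor we may fix $y$. By separation, each box $x+\Lambda_{4n}$ then contains a circuit of $\cZ_y$ surrounding the inner circuit. On the inner circuit, $d(y,\ph)=4$.

Condition on the outermost circuits of $\cZ_y$ that surround the centres in these disjoint boxes. Their interiors are independent. By Corollary~\ref{cor:mon}, each contains such an inner circuit with probability at most $P^z_{\Lambda_{4n}}(A_n)$. There are at least $c(N/n)^2$ centres, so
\[
P^z_{\Lambda_{4n}}(A_n)^{c(N/n)^2}\geq e^{-C(N/n)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $q,q'\geq2$. By Lemma~\ref{lem:H} it suffices to show that~\eqref{eq:D} fails for every $z_0$. Suppose that it holds. Let $z$ be primal, and put $M(n)=E^z_{\Lambda_n}[g(0)]$.

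Let $d(z,y)=2$. Under $P^y_D$, the geodesic from $y$ to $\ph(0)$ makes its first step towards $z$ with probability at most $1/q'$. It passes through $z$ with probability at most $1/(q'(q-1))$. Hence
\begin{equation}\label{eq:drift}
E^y_D[d(z,\ph(0))]\geq E^y_D[d(y,\ph(0))]+\chi,\qquad\chi=2\,\frac{(q-1)(q'-1)-1}{q'(q-1)} .
\end{equation}
We have $\chi>0$ because $(q,q')\neq(2,2)$.

Now consider $P^z_{\Lambda_{4n}}$. The event $A_n$ depends only on $g$ outside $\Lambda_n$. By Corollary~\ref{cor:mon}, the conditional expectation of $g(0)$ given $A_n^c$ is at least $M(n)$.

On $A_n$, separation gives a circuit around $\Lambda_n$ that is flat at some $y$ with $d(z,y)=2$. Condition on the outermost such circuit, on $y$, and on the configuration outside. The law inside is $P^y_D$ with $D\supset\Lambda_n$, and both $A_n$ and $g(0)$ are increasing in the unsigned order at $z$. By positive association and~\eqref{eq:drift}, the conditional expectation of $g(0)$ given $A_n$ is at least $M(n)+\chi$.

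By Lemma~\ref{lem:circ} we obtain $M(4n)\geq M(n)+c\chi$ for all large $n$. So $M(n)\geq c'\log n$ for large $n$, which contradicts Proposition~\ref{prop:upper}.
\end{proof}

\subsection*{The self-dual model}
The last theorem of~\cite{Lis} concerns subsequential limits of the model on square tori, and assumes that $\omega$ has no infinite cluster. We show that this assumption can hold only for $q\leq2$.

\begin{corollary}\label{cor:torus}
Let $q=q'\geq3$ and $a=b>1/2$. Under every subsequential limit of the torus measures, $\omega$ has an infinite cluster with positive probability.
\end{corollary}
\begin{proof}
Suppose not. By self-duality $\omega'$ has no infinite cluster either. Then the origin is almost surely surrounded by infinitely many flat circuits of each type.

Fix $n$ and $z\in T$. Condition on the outermost flat circuit of the type of $z$ in a very large box. We find domains $D$ in which, with $P^z_D$-probability arbitrarily close to $1$, a flat circuit of the other type surrounds $\Lambda_n$. By separation, there is then such a circuit that is flat at a neighbour $y$ of $z$.

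Let $M_z=\sup_DE^z_D[d(z,\ph(0))]$. It depends only on the type of $z$, and it is finite by Theorem~\ref{thm:main}. Condition on the outermost circuit that is flat at a neighbour $y$ of $z$. Arguing as for~\eqref{eq:drift}, we get
\[
M_z\geq E^y_{\Lambda_n}[d(y,\ph(0))]+1-2/q .
\]
Letting $n\to\infty$ gives $M_z\geq M_y+1/3$. The same holds with the two types exchanged, which is a contradiction.
\end{proof}

\begin{remark}
The assumption $a+b\geq1$ enters only through Proposition~\ref{prop:push}, where it prevents a quad from being both plus and minus. A proof of that proposition for $a+b<1$ would extend Theorem~\ref{thm:main} to all $a,b\in(0,1]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADC} M. Aizenman and H. Duminil-Copin, \emph{Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models}, Ann. of Math. \textbf{194} (2021).

\bibitem{ADG} Y. Aoun, M. Dober and A. Glazman, \emph{Phase diagram of the Ashkin--Teller model}, arXiv:2301.10609.

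\bibitem{Bou} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986).

\bibitem{CPST} N. Chandgotia, R. Peled, S. Sheffield and M. Tassy, \emph{Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$}, arXiv:1810.10124.

\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, \emph{Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$}, arXiv:1611.09877.

\bibitem{DKMO} H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, \emph{Delocalization of the height function of the six-vertex model}, arXiv:2012.13750.

\bibitem{DKLM} H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, \emph{Gaussian free field convergence of the six-vertex model with $-1\leq\Delta\leq-\frac12$}, arXiv:2603.06268.

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, \emph{Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$}, Comm. Math. Phys. \textbf{349} (2017).

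\bibitem{DT} H. Duminil-Copin and V. Tassion, \emph{Renormalization of crossing probabilities in the planar random-cluster model}, arXiv:1901.08294.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971).

\bibitem{GL} A. Glazman and P. Lammers, \emph{Delocalisation and continuity in 2D: loop $O(2)$, six-vertex, and random-cluster models}, arXiv:2306.01527.

\bibitem{GP} A. Glazman and R. Peled, \emph{On the transition between the disordered and antiferroelectric phases of the 6-vertex model}, Electron. J. Probab. \textbf{28} (2023).

\bibitem{HS} M. Harel and Y. Spinka, \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{KST} L. K\"ohler-Schindler and V. Tassion, \emph{Crossing probabilities for planar percolation}, Duke Math. J. \textbf{172} (2023), 809--838.

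\bibitem{Lam} P. Lammers, \emph{A dichotomy theory for the height functions of the BKT transition}, arXiv:2211.14365.

\bibitem{LT} P. Lammers and M. Tassy, \emph{Macroscopic behavior of Lipschitz random surfaces}, Probab. Math. Phys. \textbf{5} (2024).

\bibitem{Lis} M. Lis, \emph{Spins, percolation and height functions}, Electron. J. Probab. \textbf{27} (2022), arXiv:1909.07351.

\bibitem{Lis21} M. Lis, \emph{On delocalization in the six-vertex model}, Comm. Math. Phys. \textbf{383} (2021).

\bibitem{MT} G. Menz and M. Tassy, \emph{A variational principle for a non-integrable model}, Probab. Theory Related Fields \textbf{177} (2020).

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. \textbf{134} (2006).

\bibitem{OAI} OpenAI, \emph{The Gaussian free field limit of integer Lipschitz heights with two-arc boundary data}, preprint (2026), github.com/openai/math.

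\bibitem{RS} G. Ray and Y. Spinka, \emph{A short proof of the discontinuity of phase transition in the planar random-cluster model with $q>4$}, Comm. Math. Phys. \textbf{378} (2020).

\bibitem{Sok} A. D. Sokal, \emph{An alternate constructive approach to the $\varphi^4_3$ quantum field theory, and a possible destructive approach to $\varphi^4_4$}, Ann. Inst. H. Poincar\'e Sect. A \textbf{37} (1982).

\end{thebibliography}
\end{document}
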